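# Optimal Running Times for Graph Packing Problems Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed connected graph $H$, $H$-Packing asks for the largest number of vertex-disjoint copies of $H$ in a graph $G$, and $H$-Partition asks whether such copies can cover $G$. Esmer and Marx [ESA 2025] solved both problems in time $2^{O(w\log w)}n^{O(1)}$ on graphs of treewidth $w$. They gave an ETH-based lower bound of this form when some block of $H$ is not a clique. Among the remaining graphs, the *block graphs*, they settled only the cliques. We complete the classification and determine the constants.

- For every block graph $H$ we define an integer $\beta(H)$ and give an algorithm with running time $\beta(H)^w n^{O(1)}$. The base is optimal under the Primal Pathwidth SETH.
- For every other $H$ we define an integer $s(H)\ge2$ and give an algorithm with running time $w^{(1-1/s(H))w}2^{O(w)}n^{O(1)}$ on path decompositions. The constant $1-1/s(H)$ is optimal when $H$ is regular or a core. For all cycles of length at least four, and for almost all graphs $H$, it is also the optimal constant on tree decompositions.

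Each of our lower bounds is equivalent to the hypothesis it is derived from.

## 1 Introduction

For many problems, dynamic programming over a tree decomposition is known to have the best possible dependence on the width. Lokshtanov, Marx, and Saurabh [13] proved the first such results. One of them is that base 2 is optimal for packing triangles.

Esmer and Marx [7] took up the packing of other graphs. For cliques they found the optimal base, even when each vertex may be used several times. For a general connected graph $H$ they gave a $2^{O(w\log w)}n^{O(1)}$ algorithm, and they ruled out $2^{o(w\log w)}n^{O(1)}$ under ETH unless $H$ is a block graph. Two questions remain.

1. **What happens for block graphs?** This class includes all trees. Is the running time single-exponential, and with which base?
2. **What is the constant in the exponent for the other graphs?** The two bounds of [7] agree only up to an unspecified factor in the exponent.

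The choice of hypothesis also needs attention, since refutations of ETH were announced in October 2026 (see the account in [12]). We use two hypotheses that these announcements leave open: the pw-SETH of Lampis [11] and the weaker pw-ETH of Lampis and Vasilakis [12]. The latter is equivalent to $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$ and follows from $\mathrm{FPT}\ne\mathrm{W}[1]$ [12].

Related classifications are known for deletion problems. Chordality of the blocks governs single-exponential running times in [2], and separators of the pattern govern the exponent in [6]. Lampis [11] determined the constant in the exponent $w\log w$ for Coloring.

### 1.1 Our Results

Throughout, $H$ is a fixed connected graph on $h\ge3$ vertices. Copies of $H$ need not be induced. The input is an $n$-vertex graph $G$ with a tree or path decomposition of width $w$.

> **$H$-Packing.** Output the maximum number of vertex-disjoint copies of $H$ in $G$.
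>
> **$H$-Partition.** Decide whether $V(G)$ can be covered by vertex-disjoint copies of $H$.

We state algorithms for the first problem and lower bounds for the second, so all results apply to both.

For rooted graphs $A$ and $A'$, let $A\oplus A'$ be obtained by identifying their roots. The *weight* of $A$ is $\|A\|=|V(A)|-1$. Put $\theta=(h-1)/2$.

**Definition 1.1.** A rooted graph $A$ is a *piece* of $H$ if $A\oplus A'\cong H$ for some rooted graph $A'$, called a *complement* of $A$. Counting pieces up to rooted isomorphism, let
$$\beta(H)=2\cdot\#\{\text{pieces of weight}<\theta\}+\#\{\text{pieces of weight}=\theta\}.$$

For example, $\beta=2$ for cliques, and $\beta=h$ for paths and stars.

**Theorem 1.2.** *If $H$ is a block graph, then $H$-Packing can be solved in time $\beta(H)^w n^{O(1)}$, given a tree decomposition of width $w$.*

**Theorem 1.3.** *Unless the pw-SETH fails, there is no $\varepsilon>0$ for which $H$-Partition can be solved in time $(\beta(H)-\varepsilon)^w n^{O(1)}$, even given a path decomposition of width $w$.*

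This answers the first question. The next theorem puts the lower bound of [7] on a surviving hypothesis. Under that hypothesis, the running time is therefore single-exponential exactly for block graphs.

**Theorem 1.4.** *If $H$ is not a block graph, then $H$-Partition has no $2^{o(w\log w)}n^{O(1)}$ algorithm, even given a path decomposition of width $w$, unless the pw-ETH fails.*

For $U\subseteq V(H)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$. Let $H\langle U\rangle$ be the graph on $U\cup N(U)$ formed by the edges that have an endpoint in $U$.

**Definition 1.5.** A set $S\subseteq V(H)$ is *two-sided* if $V(H)\setminus S$ has a partition $(L,R)$ such that $N(L)=N(R)=S$ and both $H\langle L\rangle$ and $H\langle R\rangle$ are connected. If $H$ is not a block graph, $s(H)$ is the largest size of a two-sided set.

A minimal separator of two nonadjacent vertices of a block is two-sided, so $s(H)\ge2$. Cycles have $s=2$, and $s(K_{a,b})=\max(a,b)$ for $a,b\ge2$.

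**Theorem 1.6.** *Suppose that $H$ is not a block graph, and let $s=s(H)$. Then $H$-Packing can be solved*

1. *in time $w^{(1-1/s)w}2^{O(w)}n^{O(1)}$, given a path decomposition of width $w$;*
2. *in time $w^{(\gamma+o(1))w}n^{O(1)}$, given a tree decomposition of width $w$. Here $\gamma=1-1/s$ if $H$ is a cycle or $h-2\le 6s/5$, and $\gamma=1-1/(5s)$ otherwise.*

A graph is a *core* if every homomorphism from it to itself is an automorphism.

**Theorem 1.7.** *Let $S$ be a two-sided set with $|S|\ge2$. Suppose that $S$ is independent, or $H$ is regular, or $H$ is a core. Unless the pw-SETH fails, there is no $\varepsilon>0$ for which $H$-Partition can be solved in time $w^{(1-1/|S|-\varepsilon)w}n^{O(1)}$, even given a path decomposition of width $w$.*

**Corollary 1.8.** *Under the pw-SETH, the optimal constant $c$ in a running time $w^{(c+o(1))w}n^{O(1)}$ on tree decompositions is $1/2$ for every cycle of length at least four, $1-1/t$ for $K_{2,t}$ with $t\ge2$, and $1-1/s(H)$ for almost all graphs $H$.*

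*Proof.* The first two cases follow directly from Theorems 1.6 and 1.7. With probability tending to one, a uniformly random graph on $h$ vertices is a connected core [8] and is not a block graph. Fix a set $R$ of three vertices, let $S=N(R)$, and let $L$ be the rest. With probability tending to one, the following hold:

- $|S|=(7/8-o(1))h$;
- the vertices of $R$ have a common neighbor;
- $L$ induces a connected graph and dominates $S$.

Then $S$ is two-sided and $h-2\le6s(H)/5$, so both theorems apply. ∎

Finally, the hypotheses cannot be weakened.

**Theorem 1.9.** *In each of Theorems 1.3, 1.4 and 1.7 (the last with $|S|=s(H)$), if the hypothesis fails, then the excluded algorithm exists on path decompositions. For Theorem 1.3 we assume here that $H$ is a block graph.*

**What remains open.** We do not answer the second question for every $H$. We do not know whether the assumption on $S$ or $H$ in Theorem 1.7 can be dropped, or whether $\gamma=1-1/s$ is always attainable on tree decompositions. We also do not treat the variants of [7] in which a vertex can be used more than once.

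## 2 Technical Overview

### 2.1 Preliminaries

Logarithms have base 2, and hidden constants may depend on $H$. We use nice tree decompositions with empty root and leaf bags [5].

Both hypotheses concern a 3-CNF formula given with a path decomposition of its primal graph of width $p$. The **pw-SETH** [11] states that for no $\varepsilon>0$ can satisfiability be decided in time $(2-\varepsilon)^p$ times a polynomial. The **pw-ETH** [12] states the same for $2^{o(p)}$.

Bridges count as blocks. An *end-block* is a block containing exactly one cutvertex. For a block $B$ of a connected graph $F$ and $u\in V(B)$, let $F_{B,u}$ be the component of $F-E(B)$ that contains $u$, rooted at $u$. These *hanging parts* partition $V(F)$.

A *branch* is a connected rooted graph of positive weight that stays connected when its root is deleted. Every connected rooted graph is a sum of branches in a unique way.

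### 2.2 Lower Bounds

All our lower bounds use one reduction. It takes a *cell*, which is a set of vertices that can pass one of $q$ values from its left side to its right side. A cell on $k$ vertices lets us store $\log q$ bits at the cost of $k$ in the pathwidth.

For block graphs, a vertex stores the piece attached to it. For other graphs, a set of vertices stores how it is grouped into copies of a separator. Storing a permutation in this way is an idea from [14] and [7]. Our gadgets are simple versions of those in [10] and [7].

### 2.3 Algorithmic Results

For block graphs, we show that a packing can be verified by a separate test at each vertex. We then write this test as a linear combination of exactly $\beta(H)$ point evaluations. This extends the evaluation and degree-filtering method behind fast subset convolution and fast joins [1, 16], and it is related to the Waring rank method of [15].

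For other graphs, the algorithm of [7] remembers which bag vertices belong to the same copy. We remember only that two vertices belong together when they are connected both through the past and through the future. The resulting groups have size at most $s(H)$. Join nodes are handled with tensor rank bounds and Yates's algorithm, as in [3], together with a three-copy argument adapted from Strassen [18].

## 3 Gadgets and Cells

### 3.1 Gadget Constructions

A gadget consists of new vertices, which are adjacent only to each other and to specified old vertices called *portals*. It adds no edge between old vertices.

If $H$ has a cutvertex, let $B_0$ be an end-block with the fewest vertices, let $z$ be its cutvertex, and choose $v\in V(B_0)\setminus\{z\}$. Otherwise choose $v$ arbitrarily. A *diamond* [10] with portals $a,b$ consists of a copy $I$ of $H-v$, with both $a$ and $b$ joined to the neighbors of $v$.

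**Lemma 3.1.** *In a graph containing a diamond, every $H$-partition has a copy with vertex set $I\cup\{a\}$ or $I\cup\{b\}$.*

*Proof.* Since $|I|=h-1$, every copy that meets $I$ contains a portal. If only one copy meets $I$, we are done. Otherwise there are two, $F_a\ni a$ and $F_b\ni b$, and they split $I$ into nonempty sets $I_a$ and $I_b$.

The copy $F_a$ has $h-1-|I_a|=|I_b|$ vertices outside $I\cup\{a\}$, and $a$ separates them from $I_a$. Hence $H$ has a cutvertex, and it has an end-block with at most $|I_b|+1$ vertices.

By symmetry, assume that $z\in I_a$. Every vertex of $I_b$ reaches $b$ within $I_b\cup\{b\}$, so $I_b\subseteq V(B_0)\setminus\{v,z\}$. Thus $|I_b|+1<|V(B_0)|$, which contradicts the choice of $B_0$. ∎

**Lemma 3.2.** *Let $P$ be a nonempty vertex set whose size is divisible by $h$. There is a gadget with portals $P$ and $O(|P|)$ new vertices with the following property. In every $H$-partition, the copies that meet the new vertices cover exactly the new vertices and either all or none of $P$. The gadget has a covering of each of these two kinds.*

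*Proof.* First let $|P|=h$. Add a copy $H'$ of $H$, and connect each of its vertices by a diamond to its own vertex of $P$. By Lemma 3.1, the vertices of $H'$ not covered by diamonds must be covered within $H'$. So the diamonds cover all or none of $H'$, and hence none or all of $P$. Both cases are possible. Call this gadget a *hyperedge*, and call it *active* when it covers its portals.

Now let $P=\{p_i:i\in\mathbb Z_N\}$, where $h$ divides $N$. Add vertices $(i,j)$ for $i\in\mathbb Z_N$ and $j\in[h-1]$. Add two families of hyperedges:

- a hyperedge of the first kind on $\{p_i,(i,1),\dots,(i,h-1)\}$, for each $i$;
- a hyperedge of the second kind on $\{(ah+j+r,\,j):0\le r<h\}$, for each $j\in[h-1]$ and $0\le a<N/h$.

Each vertex $(i,j)$ lies in one hyperedge of each kind, and exactly one of these two must be active. The intervals for $j=1$ and $j=2$ are shifted against each other, so the intersection graph of the hyperedges is connected. Hence the active hyperedges are exactly those of the first kind or exactly those of the second kind. ∎

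**Lemma 3.3 (Selector).** *Let $P_1,\dots,P_r$ be disjoint vertex sets of $G$, each of size $k\ge1$. One can add new vertex sets $C,N_1,\dots,N_r$ such that the resulting graph has an $H$-partition if and only if $G-\bigcup_{j\ne i}P_j$ has one for some $i$. Moreover, $|C|\le h$, $|N_j|=O(k)$, and every new edge lies within some $C\cup N_j\cup P_j$.*

*Proof.* Add sets $C,C_1,\dots,C_r$ of between $1$ and $h$ vertices, with $|C|\equiv k$ and $|C_j|\equiv-k\pmod h$. For each $j$, apply Lemma 3.2 to $P_j\cup C_j$ and to $C\cup C_j$. Let $N_j$ consist of $C_j$ and the new vertices of these two gadgets.

The set $C$ is covered by the gadget on $C\cup C_i$ for exactly one $i$. Then the gadget on $P_i\cup C_i$ covers no portal. For $j\ne i$, the gadget on $P_j\cup C_j$ must cover $C_j$, so it covers $P_j$. Every choice of $i$ is possible. ∎

### 3.2 From Cells to Lower Bounds

**Definition 3.4.** A *cell* of size $k$ and capacity $q$ consists of a graph $G_X$ on a $k$-element set $X$ and graphs $\mathcal L_i,\mathcal R_i$ for $i\in[q]$. These graphs contain $X$ as an independent set and are otherwise disjoint. We require that:

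- all $\mathcal L_i$ have the same number of vertices, as do all $\mathcal R_i$, and both numbers are $O(k)$ and larger than $k$;
- $\mathcal L_i\cup G_X\cup\mathcal R_j$ has an $H$-partition if and only if $i=j$.

**Lemma 3.5.** *Suppose we are given a cell of size $k$ and capacity $2^b$, where $b\ge1$ is an integer, and a 3-CNF formula $\psi$ with a path decomposition of width $p$. In time polynomial in $|\psi|$, $k$ and $2^b$, we can construct a graph $G$ with a path decomposition of width $k(p+1)/b+O(k)$ such that $G$ has an $H$-partition if and only if $\psi$ is satisfiable.*

*Proof.* Assign the variables to $p+1$ one-bit registers, so that variables sharing a bag get different registers. Divide the registers into $\lceil(p+1)/b\rceil$ groups of $b$ bits, adding unused registers if needed.

Sweeping the decomposition gives a sequence of steps. Introducing a variable overwrites its register with an arbitrary bit. Checking a clause tests at most three registers. Thus each step is a relation between the old and new contents of at most three groups. We call its tuples *options*. For each group, add an initial step that writes any value and a final step that reads any value. Then $\psi$ is satisfiable if and only if we can choose one option per step so that every value read equals the value last written to that group.

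**Construction of the instance.** Whenever a step writes to a group, create a fresh copy of $G_X$. It remains the *current* copy of that group until the group is next read. For each option of a step, attach

- a new $\mathcal R_j$ to the current copy of every group from which the option reads $j$;
- a new $\mathcal L_i$ to the fresh copy of every group to which the option writes $i$.

The attached vertices outside the copies of $X$ form the set $P$ of this option. All options of a step have sets of equal size. Apply Lemma 3.3 to these sets, separately for each step.

**Equivalence of the instances.** By Lemma 3.3, $G$ has an $H$-partition if and only if one option can be kept in each step so that the remaining graph has one. That graph is a disjoint union of graphs $\mathcal L_i\cup G_X\cup\mathcal R_j$, where $i$ is a value written and $j$ is the value next read. It has an $H$-partition exactly when $i=j$ in all of them.

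**Pathwidth and size.** During a step, keep in the bag all current copies of $X$, the at most three fresh copies, and the set $C$ of the selector. Add and remove the sets $P_j\cup N_j$ one at a time. This gives the stated width. Each step has at most $2^{6b}$ options. ∎

## 4 Lower Bound for Block Graphs

The following cancellation property is used both here and in the algorithm.

**Lemma 4.1.** *If $A\oplus D\cong A'\oplus D\cong H$ and $\|A\|\le\|D\|$, then $A\cong A'$ as rooted graphs.*

*Proof.* For a graph $F$ and a branch $C$, consider the pairs $(u,K)$ such that $K$ is a component of $F-u$ and $F[K\cup\{u\}]$, rooted at $u$, is isomorphic to $C$. Let $n_C(F)$ be their number. If $F$ is rooted, let $n_C^\downarrow(F)$ count only the pairs in which $K$ avoids the root.

In $A\oplus D$, a component $K$ that contains the root contains all of $A$ or all of $D$, so $|K|>\|A\|$. Hence
$$n_C(H)=n_C^\downarrow(A)+n_C^\downarrow(D)\qquad\text{whenever }\|C\|\le\|A\|.$$
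The same holds for $A'$, which has the same weight as $A$. Therefore $n^\downarrow_C(A)=n^\downarrow_C(A')$ for these $C$. For heavier $C$, both sides are zero.

The function $n_C^\downarrow$ is additive under $\oplus$. Cancel the common branches of $A$ and $A'$. If any branch remains, let $C$ be a heaviest one, say in $A$. It contributes to $n_C^\downarrow(A)$, but no remaining branch of $A'$ contributes to $n_C^\downarrow(A')$. This is a contradiction. ∎

*Proof of Theorem 1.3.* Let $\beta=\beta(H)$. For each piece $A$ of weight at most $\theta$, fix a complement $\bar A$ and list the pair $(A,\bar A)$. If $\|A\|<\theta$, also list $(\bar A,A)$. This gives $\beta$ pairs $(A_i,D_i)$.

We claim that $A_i\oplus D_j\cong H$ implies $i=j$. If $\|A_i\|\le\theta$, Lemma 4.1 gives $A_i\cong A_j$, and a piece of this weight occurs only once as a first coordinate. Otherwise $\|D_j\|<\theta$, and Lemma 4.1 gives $D_i\cong D_j$. Again $i=j$.

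**Construction of the cell.** Let $X=[k]$, with no edges. Choose a set of at least $\beta^k/(k+1)^\beta$ words in $[\beta]^k$ that are all rearrangements of one another. For such a word $a$, let $\mathcal L_a$ attach $A_{a_i}$ at vertex $i$ for each $i$, and let $\mathcal R_a$ attach $D_{a_i}$ at vertex $i$. For large $k$ the chosen words can be taken to use every letter, since the most frequent composition is the balanced one. The size requirements of a cell then hold.

For any two chosen words $a,a'$, the graph $\mathcal L_a\cup\mathcal R_{a'}$ has $kh$ vertices and $k|E(H)|$ edges. An $H$-partition must therefore use every edge, so each component $A_{a_i}\oplus D_{a'_i}$ is a copy of $H$. By the claim, $a=a'$. Conversely, $a=a'$ clearly gives an $H$-partition.

**Running time.** Apply Lemma 3.5 with $b=\lfloor k\log\beta-\beta\log(k+1)\rfloor$. We may assume that $\beta-\varepsilon>1$. For a large constant $k$, we have $k\log(\beta-\varepsilon)/b<1$. An algorithm with running time $(\beta-\varepsilon)^wn^{O(1)}$ then decides $\psi$ in time $2^{(1-\delta)p}|\psi|^{O(1)}$ for some $\delta>0$. ∎

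## 5 Lower Bounds Where $H$ Is Not a Block Graph

Here the cells grow with the instance.

**Lemma 5.1.** *Let $\kappa,r\ge1$ be constants. Suppose that cells of size $\kappa m$ and capacity $(m!)^r$ can be constructed in time $2^{O(m\log m)}$ for all $m$. Then, on path decompositions, $H$-Partition has no $w^{(r/\kappa-\varepsilon)w}n^{O(1)}$ algorithm under the pw-SETH, and no $2^{o(w\log w)}n^{O(1)}$ algorithm under the pw-ETH.*

*Proof.* We may assume that $p$ is large. Apply Lemma 3.5 with $m=\lceil p/\log^2p\rceil$ and
$$b=\lfloor r\log m!\rfloor=(r-o(1))\,m\log p=o(p).$$
The reduction takes time $2^{o(p)}|\psi|^{O(1)}$ and gives width $w\le(\kappa/r+o(1))p/\log p$. Hence $w\log w\le(\kappa/r+o(1))p$, and both claims follow. ∎

### 5.1 The Tight Bound

*Proof of Theorem 1.7.* Let $(L,R)$ witness that $S$ is two-sided.

**Construction of the cell.** Let $X=S\times[m]$, and join $(u,i)$ to $(v,j)$ whenever $uv\in E(H)$. A *grouping* is a partition of $X$ into $m$ sets, each containing one vertex of every class $\{u\}\times[m]$. There are $(m!)^{|S|-1}$ groupings. For a grouping $\sigma$, let $\mathcal L_\sigma$ attach a copy of $H\langle L\rangle$ to each set of $\sigma$. Let $\mathcal R_\sigma$ do the same with $H\langle R\rangle$.

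**Correctness of the cell.** Put $G=\mathcal L_\sigma\cup G_X\cup\mathcal R_\tau$. It has $mh$ vertices, and it has an $H$-partition if $\sigma=\tau$. Conversely, we claim that any $H$-partition uses every edge of $\mathcal L_\sigma\cup\mathcal R_\tau$.

- If $S$ is independent, then $G$ has exactly $m|E(H)|$ edges.
- If $H$ is $d$-regular, then every vertex outside $X$ has degree $d$ in $G$, so all its edges are used.
- If $H$ is a core, then the natural homomorphism $G\to H$ restricts to an isomorphism on every copy. So each copy uses one preimage of every edge of $H$. An edge that is not inside $S$ has only $m$ preimages.

Consequently, each component of $\mathcal L_\sigma\cup\mathcal R_\tau$ lies in a single copy. The graphs $H\langle L\rangle$ and $H\langle R\rangle$ are connected. A component is thus formed from $j$ sets of $\sigma$ and $j$ sets of $\tau$ for some $j$, and it has $jh$ vertices. Hence $j=1$ for every component, and $\sigma=\tau$.

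Apply Lemma 5.1 with $\kappa=|S|$ and $r=|S|-1$. ∎

### 5.2 The Bound for All Remaining Graphs

*Proof of Theorem 1.4.* Let $B$ be a block that is not a clique, and let $\ell,x,r$ be an induced path in $B$.

**Construction of the cell.** For permutations $\sigma,\tau$ of $[m]$, define a graph $G$ on $V(H)\times[m]$. Start with $m$ disjoint copies of $H$, and delete the copies of those edges of $B$ that are incident with $x$. Then add the edges

- $(x,j)(y,i)$ for all $i,j$ and all $y\in N_B(x)\setminus\{\ell,r\}$;
- $(x,\sigma(i))(\ell,i)$ and $(x,\tau(i))(r,i)$ for all $i$.

Let $X=(V(H)\setminus\{\ell,r\})\times[m]$. Let $\mathcal L_\sigma$ consist of $X$, the vertices $(\ell,i)$, and the edges at these vertices. Define $\mathcal R_\tau$ in the same way from the vertices $(r,i)$. If $\sigma=\tau$, then $G$ has an $H$-partition. For the converse, fix an $H$-partition.

Each of the sets $V(H_{B,u})\times\{i\}$ has fewer than $h$ vertices and meets the rest of $G$ only at $(u,i)$. It therefore lies in a single copy. Moreover, every block of a copy lies in one of these sets or in $K=V(B)\times[m]$.

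**Claim.** *Every copy $F$ has a block inside $K$ with at least $|V(B)|$ vertices and at least $|E(B)|$ edges.*

*Proof of the claim.* Suppose first that every $H_{B,u}$ has at most $h/2$ vertices. Let $A$ be the block of $F$ that corresponds to $B$. If $A$ were inside some $V(H_{B,u})\times\{i\}$, then $(u,i)$ and all vertices of $F$ outside this set would lie in one component of $F-E(A)$. That component would have more than $h/2$ vertices, which is impossible. So $A$ lies in $K$.

Now suppose that $Z=V(H_{B,z})$ has more than $h/2$ vertices for some $z$. Each of the $m$ copies then contains exactly one set $Z\times\{i\}$. We identify the one in $F$ with $Z$. Then $F[Z]$ is a connected spanning subgraph of $H[Z]$.

Call a block of $F$ or of $H$ *central* if all its hanging parts have at most $|Z|$ vertices. In particular, $B$ is central in $H$. We make two observations.

1. *A central block $A$ of $F$ inside $Z$ lies in a central block of $H$ inside $Z$.* Let $\hat A$ be the block of $H[Z]$ containing $A$. Take any hanging part of $\hat A$ in $H$. If it contains $z$, replace its vertices outside $Z$ by $V(F)\setminus Z$. The resulting set has the same size and meets the rest of $F$ in a single vertex. It is therefore connected in $F-E(A)$, and so has at most $|Z|$ vertices.
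2. *At most one block $A$ of $F$ outside $Z$ is central, and it lies in $K$.* Indeed, $Z$ is connected in $F-E(A)$, so it must be a whole hanging part. Then $A$ contains all edges from $z$ to $V(F)\setminus Z$.

Consider the sums of $|E(A)|$ and of $|V(A)|-1$ over all central blocks $A$. Both are the same for $F$ and $H$, since $F\cong H$. By the first observation, the blocks inside $Z$ contribute no more in $F$ than in $H$. For the second sum, this uses that spanning trees of distinct blocks together form a forest. In $H$, the block $B$ contributes in addition. So the block of the second observation exists and contributes at least as much as $B$ to both sums. This proves the claim.

Deleting the vertices $(x,j)$ from $G[K]$ leaves $m$ disjoint copies of $B-x$. Each block given by the claim therefore contains some vertex $(x,j)$. There are $m$ such blocks and they are disjoint, so each contains exactly one.

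The rest of such a block is connected and has at least $|V(B)|-1$ vertices. Hence its vertex set is $V(B-x)\times\{i\}$ for some $i$. The edge count forces $(x,j)$ to be adjacent to both $(\ell,i)$ and $(r,i)$, so $\sigma(i)=\tau(i)$. Distinct copies give distinct $i$, and thus $\sigma=\tau$.

We have a cell of size $(h-2)m$ and capacity $m!$, and Lemma 5.1 applies. ∎

## 6 Algorithm for $H$-Packing Where $H$ Is a Block Graph

Introduce a variable for each branch that is a piece of $H$. Writing $\oplus$ as multiplication, we identify monomials with rooted graphs. A monomial is *full* if it is isomorphic to $H$ after forgetting the root. A variable is *heavy* if its weight exceeds $\theta$, and *light* otherwise.

### 6.1 A Local Description of Packings

For a block $B$ and $u\in V(B)$, let $C_{B,u}$ be the branch of $H$ at $u$ that contains $B$. Thus $C_{B,u}\oplus H_{B,u}=H$.

A *placement* is a pair $(B,\varphi)$, where $B$ is a block and $\varphi$ is a bijection from $V(B)$ to a clique of $G$. It gives the *label* $C_{B,u}$ to the vertex $\varphi(u)$. For a set $\mathcal P$ of placements, let $M_v(\mathcal P)$ be the product of the labels given to $v$.

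**Lemma 6.1.** *Let $U\subseteq V(G)$. Then $G[U]$ has an $H$-partition if and only if there is a set $\mathcal P$ of placements such that $M_v(\mathcal P)$ is full for $v\in U$ and equals $1$ for $v\notin U$.*

*Proof.* Given an $H$-partition, take the blocks of its copies.

For the converse, consider the incidence graph between $U$ and $\mathcal P$. Each of its edges carries a label. Direct heavy edges towards the placement and light edges towards the vertex.

A vertex has at most one heavy edge, because its labels have total weight $2\theta$. A placement has at most one light edge, because $C_{B,u}$ is light only if $H_{B,u}$ has more than $h/2$ vertices. So all out-degrees are at most one. Lemma 4.1 also gives:

> $(\ast)$ If $v$ receives a heavy label $C_{B,u}$, then its other labels multiply to $H_{B,u}$.

For $u'\ne u$, the branch $C_{B,u'}$ properly contains $H_{B,u}$. By $(\ast)$, the weights of the light labels therefore increase strictly along any directed path. So there is no directed cycle. As out-degrees are at most one, the incidence graph is a forest, and each of its trees is directed towards a single sink.

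Consider a light edge from a placement $(B,\varphi)$ to $v=\varphi(u)$. We show by induction that the cliques in the subtree below this edge form a copy of $C_{B,u}$ rooted at $v$. All other edges of the placement are heavy. By $(\ast)$ and induction, the subtrees below $\varphi(u')$ form a copy of $H_{B,u'}$ for each $u'\ne u$. Together with the clique, these form $C_{B,u}$.

If the sink of a tree is a vertex, its labels are light and multiply to a full monomial. If the sink is a placement, all its edges are heavy and $(\ast)$ applies to each. In both cases the tree gives a copy of $H$. Different trees give disjoint copies. ∎

### 6.2 Testing a Vertex with $\beta(H)$ Evaluations

**Lemma 6.2.** *There are rational points $p_1,\dots,p_\beta$ and rational numbers $c_1,\dots,c_\beta$, where $\beta=\beta(H)$, such that every monomial $M$ of weight at most $h-1$ satisfies*
$$\Lambda(M):=\sum_{i=1}^{\beta}c_iM(p_i)=\begin{cases}1&\text{if }M\text{ is full},\\0&\text{otherwise.}\end{cases}$$

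*Proof.* Write $x$ for the vector of light variables. At most one vertex $u$ of $H$ has only light branches, since at any other vertex the branch containing $u$ has weight at least $h-\theta>\theta$. So there is at most one full monomial $x^{a_0}$ without a heavy variable. Every other full monomial has exactly one heavy variable $y$. By Lemma 4.1, each heavy $y$ occurs in exactly one full monomial $yx^{a_y}$.

Let $D_0=\{e:0\le e\le a_0\}$, or $D_0=\emptyset$ if $a_0$ does not exist. Let $D=\bigcup_y\{e:0\le e\le a_y\}$. Here all vectors are integral.

The pieces of weight at most $\theta$ are the monomials $x^e$ of such weight with $e\in D_0\cup D$. Those with $e\in D$ have weight below $\theta$. On $D_0$, the map $e\mapsto a_0-e$ exchanges the weights below $\theta$ with those above. Consequently,
$$\beta=|D_0|+2|D\setminus D_0|.$$

For $0\le e\le a$, put $c_{a,e}=\prod_i\frac{(-1)^{a_i-e_i}}{e_i!\,(a_i-e_i)!}\neq0$. Put $c_{a,e}=0$ for all other $e$. The functional $\delta_a(g)=\sum_ec_{a,e}\,g(e)$ is a normalized finite difference. It satisfies $\delta_a(x^a)=1$, and $\delta_a(x^{a'})=0$ unless $a'\ge a$.

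Let $\xi_e$ be the vector $(c_{a_y,e})_y$, indexed by the heavy variables. Writing the light coordinates of a point first, define
$$\Lambda(g)=\sum_{e\in D_0}c_{a_0,e}\;g\!\left(e,\frac{\xi_e}{c_{a_0,e}}\right)+\sum_{e\in D\setminus D_0}\bigl(g(e,\xi_e)-g(e,0)\bigr).$$
This uses $\beta$ points.

A monomial of weight at most $h-1$ has at most one heavy factor. Substitution gives
$$\Lambda(x^{a})=\delta_{a_0}(x^{a})\qquad\text{and}\qquad\Lambda(yx^{a})=\delta_{a_y}(x^{a}),$$
where the first value is $0$ if $a_0$ does not exist. Under the weight bound, $a\ge a_0$ forces $a=a_0$ in the first case, and $a\ge a_y$ forces $a=a_y$ in the second. ∎

### 6.3 Correctness and Running Time

*Proof of Theorem 1.2.* Fix a full monomial $M^*$. Define a polynomial in $z$ and $t$ by
$$Z=\sum_{f:V(G)\to[\beta]}\ \prod_{v\in V(G)}c_{f(v)}\Bigl(1+tz^{h-1}M^*(p_{f(v)})\Bigr)\prod_{(B,\varphi)}\Bigl(1+\prod_{u\in V(B)}z^{\|C_{B,u}\|}\,C_{B,u}\bigl(p_{f(\varphi(u))}\bigr)\Bigr).$$
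Expanding the products and summing over $f$ gives
$$Z=\sum_{W\subseteq V(G)}\ \sum_{\mathcal P}\ t^{|W|}\prod_{v\in V(G)}z^{\|M'_v\|}\Lambda(M'_v),$$
where $M'_v=M^*M_v(\mathcal P)$ for $v\in W$, and $M'_v=M_v(\mathcal P)$ otherwise.

By Lemma 6.2, every $M'_v$ in a nonzero term has weight at least $h-1$. In a term of degree $(h-1)n$ in $z$, all these weights therefore equal $h-1$. The coefficient of such a term is $1$ if all $M'_v$ are full, and $0$ otherwise. In the first case, $M_v(\mathcal P)=1$ on $W$ and $M_v(\mathcal P)$ is full elsewhere. By Lemma 6.1, the coefficient of $z^{(h-1)n}t^{n-hk}$ in $Z$ is positive if and only if $G$ contains $k$ disjoint copies of $H$.

Each factor in the definition of $Z$ depends only on the values of $f$ on a clique, and every clique lies in a bag. Assign each factor to one such bag. The standard sum-product dynamic program then computes $Z$ with one table entry for each map from a bag to $[\beta]$. At join nodes it multiplies entries pointwise. There are $n^{O(1)}$ factors, so degrees and bit lengths are polynomial. The total time is $\beta^wn^{O(1)}$. ∎

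## 7 Algorithm for $H$-Packing Where $H$ Is Not a Block Graph

Let $s=s(H)$, and fix a nice tree decomposition $(T,\{X_t\})$ of $G$.

### 7.1 Description of the Dynamic Programming Algorithm

A *scheme* is a tree decomposition $(D,\{Q_d\})$ of $H$ with at most $h^2$ nodes, with the following properties and extra data:

- every edge $e=dd'$ of $D$ is oriented, and its adhesion set $P_e=Q_d\cap Q_{d'}$ has between $1$ and $s$ vertices;
- every vertex of $H$ has a *home* node whose bag contains it, and no two vertices have the same home.

There are $O(1)$ schemes up to isomorphism.

A *token* consists of a scheme, an edge $e$ of it, and an injective map $P_e\to V(G)$. A *move* consists of a scheme, a node $d$ of it, and an injective homomorphism $\varphi:H[Q_d]\to G$. The move *consumes* the tokens obtained by restricting $\varphi$ to the edges entering $d$, and it *produces* those for the edges leaving $d$. If $d$ is the home of $x$, the move *occupies* $\varphi(x)$.

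A *state* at $t$ is a set of tokens with pairwise disjoint images in $X_t$. A *run* assigns a state to every node of $T$ according to the following rules.

- **Leaf node.** The state is empty.
- **Introduce node.** The state is that of the child.
- **Forget node for $v$.** The state is that of the child, or it arises from that state by one move that lies in the child's bag and occupies $v$.
- **Join node.** The bag is partitioned into *items*. An item is an unused vertex, a token passed on from one child, or a move that occupies nothing and takes each of its consumed tokens from a specified child. Every token of the children is passed on or consumed. The new state consists of the tokens passed on or produced.

We further require that a move at a join node has $|Q_d|\le h-2$. If $H$ is a cycle, we also require that it has the following shape:

> $(\dagger)$ We can write $Q_d=\{u_1,\dots,u_q\}$ so that the consumed tokens lie on the pairs $u_1u_2,\dots,u_{q-1}u_q$ and possibly $u_qu_1$. No other pair is an edge of $H$ or carries a produced token, except possibly $u_qu_1$ when it carries no consumed token.

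**Lemma 7.1.** *If a run occupies $j$ vertices, then $G$ contains $j/h$ disjoint copies of $H$.*

*Proof.* The root state is empty, so every token produced is later consumed. Form a graph on the moves of the run by joining the producer of each token to its consumer. A move at a scheme node $d$ has exactly one incident edge for each edge at $d$. So each component is a covering of the tree of its scheme, and hence is isomorphic to that tree.

The maps in a component agree on the adhesion sets. They therefore combine into a homomorphism $H\to G$. The image of each vertex of $H$ is occupied by the move at its home. Every vertex of $G$ is forgotten once, so it is occupied at most once. Hence these homomorphisms are injective and have disjoint images. ∎

**Lemma 7.2.** *If $G$ contains $k$ disjoint copies of $H$, then some run occupies $kh$ vertices.*

*Proof.* The moves for different copies will have disjoint images. So it suffices to treat one copy, which we identify with $H$.

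Process $T$ in post-order. We maintain a tree decomposition of $H$ whose nodes are *open* or *closed*, with no two open nodes adjacent. Initially there is one open node, with bag $V(H)$. Closed nodes will be the moves. An edge $e$ from a closed node to an open node is a *pending* token. It is located at a processed node of $T$ whose parent is unprocessed. Let $U_e$ be the set of vertices that occur only on the closed side of $e$. The invariants are:

1. The open bags are nonempty and partition the set of vertices of $H$ not yet forgotten.
2. For each pending token $e$, we have $N(U_e)=P_e$ and $1\le|P_e|\le s$, and $H\langle U_e\rangle$ is connected.
3. The tokens located at a node $t$ are disjoint and lie in $X_t$.

**The splitting operation.** Take an open node $o$ with bag $Y$, a set $I$ of its tokens, and a set $Q\subseteq Y$. Let $W$ be $\bigcup_{e\in I}U_e$, possibly together with one vertex $x\in Q$ that lies in no token of $o$ outside $I$. Suppose that $H\langle W\rangle$ is connected and has vertex set $W\cup Q$.

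Replace $o$ by a closed node with bag $Q$, and attach the tokens of $I$ to it. For each component $C$ of $H-W-E(H[Q])$, add an adjacent open node with bag $V(C)\cap Y$. Every such $C$ meets $Q$, because $H$ is connected.

Now let $e\notin I$ be a token of $o$. The connected graph $H\langle U_e\rangle$ avoids $W$ and has no edge inside $Q$. It therefore lies in one component $C$, and we attach $e$ to the open node of $C$. Every edge of $H[Y]$ lies inside $Q$ or inside a new open bag. So we again have a tree decomposition.

The new token for $C$ has $P=V(C)\cap Q$ and $U=V(H)\setminus V(C)$, and $N(U)=P$. The graph $H\langle U\rangle$ is connected: it contains $H\langle W\rangle$ and all the other components, each of which meets $Q$. Put $R=V(C)\setminus Q$.

- If $R$ is empty, then $C$ is a single vertex and $|P|=1$.
- Otherwise $H\langle R\rangle=C$, since $C$ has no edge inside $Q$. Then $(U,R)$ shows that $P$ is two-sided, so $|P|\le s$.

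Thus the second invariant is preserved. The new tokens partition $Q\setminus W$.

**Forget node.** Suppose that $x\in V(H)$ is forgotten at $t$, whose child is $t'$. Let $Y$ be the open bag containing $x$, and let $N$ consist of $x$ and its $H$-neighbors in $Y$. Then $N\subseteq X_{t'}$, and any pending token containing $x$ is located at $t'$.

Let $I$ be the set of tokens at $t'$ that meet $N$, and let $Q=N\cup\bigcup_{e\in I}P_e$. Split with $x\in W$, and make the new closed node the home of $x$. The graph $H\langle W\rangle$ is connected, since each $H\langle U_e\rangle$ with $e\in I$ meets the star at $x$. The other tokens at $t'$ avoid $Q$, so the invariants hold.

**Join node.** Consider the intersection graph of the tokens located at the two children. Pass on its isolated tokens. For every other component $I$, split with $Q=\bigcup_{e\in I}P_e$ and $W=\bigcup_{e\in I}U_e$. These sets $Q$ are disjoint from each other and from the tokens passed on, so the invariants hold.

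The sets $U_e$ with $e\in I$ are nonempty and disjoint, and there are at least two of them. Hence $|Q|\le h-2$. If $H$ is a cycle, each of them must be the interior of a single arc between the two vertices of $P_e$. These arcs are consecutive, which gives $(\dagger)$.

At the root, no open node remains. There were $h$ splits at forget nodes. A split at a join node requires that both subtrees have forgotten a vertex of $H$. This happens at no more than $h-1$ join nodes, with at most $h$ splits at each. So the final decomposition is a scheme, and its nodes are the moves of a run. ∎

For each node $t$, each state, and each $j\le n$, the algorithm records whether a partial run below $t$ reaches this state with $j$ occupied vertices. By Lemmas 7.1 and 7.2, the table at the root solves the problem.

*Proof of Theorem 1.6(1).* To specify a state, first choose for each bag vertex either nothing or a scheme, an edge $e$, and a vertex of $P_e$. There are $2^{O(w)}$ choices. If $m$ tokens use the same edge $e$ of the same scheme, their vertices can be grouped in
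$$(m!)^{|P_e|-1}\le(w+1)^{(1-1/s)m|P_e|}$$
ways. So there are at most $w^{(1-1/s)w}2^{O(w)}$ states. Each state has $w^{O(1)}$ transitions at a forget node, and a path decomposition has no join nodes. ∎

### 7.2 Join Nodes

We may assume that $w$ is large. Put $m=\lfloor w/\log w\rfloor$ and $M=m!=2^{O(w)}$.

The *kind* of an item is its description without the map into $G$. There are $O(1)$ kinds. Each kind has a set $Q$ of *roles*, which is the domain of the map. An unused vertex has a single role.

A *batch* of a given kind consists of disjoint $m$-element subsets of the bag, one for each of its $q=|Q|$ roles. It has $M^{q-1}$ groupings into $m$ transversals. A grouping $g$ is *valid* if every transversal is an item of this kind. It determines the token sets $\rho_1(g)$ and $\rho_2(g)$ required from the two children, and the resulting token set $\rho_3(g)$. The *tensor* of the batch is
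$$\mathcal T=\sum_{g\text{ valid}}a_{\rho_1(g)}\,b_{\rho_2(g)}\,c_{\rho_3(g)}.$$
We consider only kinds for which each $\rho_i(g)$ consists of disjoint tokens, as no other kind occurs in a run. Each of the three sets of variables then has size at most $M^{(1-1/s)q}$.

**Lemma 7.3.** *Let $\gamma$ be as in Theorem 1.6. The Kronecker product of the tensors of three batches of the same kind has a rank decomposition over $\mathbb Q$ with $O(M^{3\gamma q})$ terms. It can be computed in time $2^{O(w)}$.*

*Proof.* If $q\le s$, the definition of $\mathcal T$ has at most $M^{q-1}\le M^{(1-1/s)q}$ terms, which suffices. So let $q>s$. The kind is then a move, and $q\le h-2$.

**General graphs.** Let $k=\lceil q/s\rceil\ge2$. For $i=1,2,3$, the adhesion sets that define $\rho_i$, together with singletons, partition $Q$ into at least $k$ classes. Merge classes to get a partition $\pi_i$ with exactly $k$ classes.

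The restrictions of $g$ to the classes of $\pi_i$ determine $\rho_i(g)$. These restrictions can be chosen in $M^{q-k}$ ways, and each choice extends to $M^{k-1}$ groupings.

Let $g_1,g_2,g_3$ be groupings of the three batches. For each $i$, fix the restrictions of $g_i$ to the classes of $\pi_i$. In the remaining sum:

- the $a$-variable depends only on $(g_2,g_3)$;
- the $b$-variable depends only on $(g_1,g_3)$;
- the $c$-variable depends only on $(g_1,g_2)$.

Each $g_i$ ranges independently over at most $M^{k-1}$ valid groupings. The sum is thus a restriction of the tensor for multiplying two square matrices of order $M^{k-1}$. The exponent of matrix multiplication is less than $12/5$ [4], so powers of one fixed bilinear algorithm give $O(M^{12(k-1)/5})$ terms. The total number of terms is
$$O\bigl(M^{3(q-k)+12(k-1)/5}\bigr)=O\bigl(M^{3(q-(k+4)/5)}\bigr).$$
We always have $(k+4)/5\ge q/(5s)$. If $h-2\le6s/5$, then $(k+4)/5\ge6/5\ge q/s$.

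**Cycles.** Here $s=2$. Order the roles as in $(\dagger)$, and identify the vertex set of each role with $[m]$. A grouping is a sequence of permutations with $\sigma_q\cdots\sigma_1=1$, where $\sigma_j$ maps role $u_j$ to role $u_{j+1}$, with indices taken modulo $q$.

By $(\dagger)$, there is a partition $(J_1,J_2,J_3)$ of $[q]$ such that $\rho_i(g)$ depends only on $(\sigma_j)_{j\in J_i}$, and validity depends only on $(\sigma_j)_{j\in J_3}$.

Let $\varrho_\lambda$ range over the irreducible representations of the symmetric group $S_m$, with dimensions $d_\lambda$. They have explicit rational matrices, and $\sum_\lambda d_\lambda^2=M$ [17]. The character of the regular representation gives
$$[\sigma_q\cdots\sigma_1=1]=\frac1M\sum_\lambda d_\lambda\sum_{i_1,\dots,i_q\in[d_\lambda]}\ \prod_{j=1}^q\varrho_\lambda(\sigma_j)_{i_{j+1},i_j}.$$
Substitute this into $\mathcal T$, and let the $\sigma_j$ range freely. For fixed $\lambda,i_1,\dots,i_q$, the sum factors into a linear form in the $a$-variables, one in the $b$-variables, and one in the $c$-variables. Hence $\mathcal T$ has a decomposition with $\sum_\lambda d_\lambda^q\le M^{q/2}$ terms.

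Both constructions take time $M^{O(1)}$. ∎

*Proof of Theorem 1.6(2).* Consider a partition of the bag into items. The items of each kind can be arranged into triples of batches, with fewer than $3m$ items left over. A *plan* specifies the batches and lists the leftover items explicitly.

There are $O(\log w)$ batches, and the leftover items contain $O(m)$ vertices. So the number of plans is $(\log w)^{O(w)}w^{O(m)}=w^{o(w)}$.

Fix a plan and the numbers of occupied vertices in the two children. Restrict the two $0/1$ tables to the states that fit the plan. The states reachable at the join node are the positive coordinates of a bilinear map applied to these two vectors. The tensor of this map is the Kronecker product of the tensors of all batches.

We evaluate the map by Yates's method (see [3]):

1. Apply the linear forms from Lemma 7.3 to both vectors, one triple of batches at a time.
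2. Multiply the results coordinatewise.
3. Apply the output forms, again one triple at a time.

For a triple with $q$ roles, both the number of variables and the number of terms are $O(M^{3\gamma q})$. We have $M\le w^m$, and the numbers $3qm$ sum to at most $w+1$ over all triples. So every intermediate vector has length at most $w^{\gamma w}2^{O(w)}$. Each entry takes $2^{O(w)}$ bit operations to compute.

Summing over all plans and all pairs of counts, a join node takes time $w^{(\gamma+o(1))w}n^{O(1)}$. The other nodes are handled as in part (1). ∎

## 8 Reductions Back to Satisfiability

We use the standard encoding of space-bounded computations by formulas of small pathwidth [9, 11]. Consider a program with $p$ bits of memory and a fixed sequence of instructions. Each instruction is a relation between the old and new values of at most $r$ specified bits.

Give the new values fresh variables, and forbid each disallowed combination by a clause. Then split the long clauses in the usual way. The result is a 3-CNF formula of pathwidth $p+O(r)$, with $2^{O(r)}$ clauses per instruction. It is satisfiable exactly when the program has a valid execution.

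*Proof of Theorem 1.9.* Assign the vertices of $G$ to $w+1$ slots, so that vertices sharing a bag get different slots.

**Block graphs.** Call two pieces equivalent if they have the same complements. This relation is compatible with multiplication by labels, and it determines whether a piece is full. By Lemma 4.1, a piece of weight above $\theta$ has a unique complement, whose weight is below $\theta$. So there are at most $\beta=\beta(H)$ classes.

The program sweeps the decomposition and chooses a set of placements as in Lemma 6.1. Each slot stores the class of the product of the labels received so far by its vertex. The program rejects if this product is not a piece, or if it is not full when the vertex is forgotten.

Store every $k$ slots in $\lceil k\log\beta\rceil$ bits. For constant $k$, we have $r=O(1)$ and $p\le(\log\beta+1/k)w+O(1)$. If the pw-SETH fails, a large enough $k$ gives running time $(\beta-\varepsilon)^wn^{O(1)}$ for some $\varepsilon>0$.

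**Other graphs.** The program guesses a run from Section 7.1 that occupies every vertex. Each slot stores, in $O(1)$ bits, the scheme, edge and role of its vertex, if it has any.

In each token, designate the vertex with the least role as the leader. Every other vertex of the token stores the slot of its leader. There are at most $(1-1/s)(w+1)$ such pointers, and we keep them in a single list ordered by slot. A move inspects, deletes and inserts $O(1)$ tokens. This can be done in place with $O(\log w)$ bits of workspace and $w^{O(1)}$ accesses. Each access to a variable position is simulated by one instruction per position.

Hence $r=O(\log w)$ and $p\le(1-1/s)w\log w+O(w)$. If the pw-SETH fails, we obtain running time $w^{(1-1/s-\varepsilon)w}n^{O(1)}$ for some $\varepsilon>0$. If the pw-ETH fails, we obtain $2^{o(w\log w)}n^{O(1)}$. ∎

## References

1. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. STOC 2007.
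2. É. Bonnet, N. Brettell, O. Kwon, D. Marx. Generalized feedback vertex set problems on bounded-treewidth graphs: chordality is the key to single-exponential parameterized algorithms. arXiv:1704.06757.
3. C. Brand, R. Curticapean, B. Li, K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410.
4. D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.*, 1990.
5. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
6. M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk. Hitting forbidden subgraphs in graphs of bounded treewidth. *Inform. and Comput.*, 2017.
7. B. C. Esmer, D. Marx. Generalized graph packing problems parameterized by treewidth. ESA 2025. arXiv:2509.06091.
8. P. Hell, J. Nešetřil. *Graphs and Homomorphisms*. Oxford University Press, 2004.
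9. Y. Iwata, Y. Yoshida. On the equivalence among problems of bounded width. ESA 2015.
10. D. G. Kirkpatrick, P. Hell. On the complexity of general graph factor problems. *SIAM J. Comput.*, 1983.
11. M. Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.
12. M. Lampis, M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809.
13. D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms*, 2018.
14. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.*, 2018.
15. K. Pratt. Waring rank, parameterized and exact algorithms. FOCS 2019.
16. J. M. M. van Rooij. Fast algorithms for join operations on tree decompositions. arXiv:2006.01588.
17. B. E. Sagan. *The Symmetric Group*, 2nd edition. Springer, 2001.
18. V. Strassen. The asymptotic spectrum of tensors. *J. Reine Angew. Math.*, 1988.
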